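# The Exact Reach of Algorithmic Meta-Theorems for Combinatorial Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** In MSO₁-Reconfiguration, one vertex set must be turned into another by single exchanges, and every set on the way must satisfy a monadic second-order formula $\phi$. Gima, Ito, Kobayashi, and Otachi [ESA 2022] gave fixed-parameter algorithms for the parameters $|\phi|$ + neighborhood diversity and $|\phi|$ + treedepth + $k$, where $k$ is the set size. They also proved PSPACE-completeness on forests of depth 3. They left open the case of modular-width, as well as independent set and dominating set reconfiguration parameterized by treedepth alone.

We find the exact range of such meta-theorems on hereditary graph classes. Under complexity assumptions, the problem is fixed-parameter tractable in $|\phi|$ exactly on classes of bounded neighborhood diversity, and in $k+|\phi|$ exactly on classes of bounded shrub-depth. It is polynomial for every fixed $\phi$ exactly when a bounded flip leaves only bounded components. We also settle both open questions. The problem is PSPACE-complete on star forests and on cluster graphs, and hence for modular-width at most 2. Independent set and dominating set reconfiguration are PSPACE-complete on graphs of constant treedepth, under both token jumping and token sliding.

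## 1 Introduction

Combinatorial reconfiguration studies whether two solutions of a problem are linked by a sequence of small changes that never leaves the solution space. For vertex subsets of a graph, the usual change is to move one token. The token may go anywhere (*token jumping*) or only along an edge (*token sliding*).

An algorithmic meta-theorem treats at once all notions of solution that are definable in some logic. Mouawad et al. [21] proved one for monadic second-order logic, with treewidth and the length of the sequence as parameters. The length cannot be dropped, since Wrochna [24] showed that Independent Set Reconfiguration is PSPACE-complete at constant bandwidth. Gima et al. [11] then obtained meta-theorems that need no bound on the length. One is for neighborhood diversity, and the other is for treedepth together with the number of tokens.

It has remained unclear how far these two theorems extend. It has also remained unclear whether the hardness at constant treedepth in [11], which uses an artificial formula, occurs for natural problems. This paper answers both questions.

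### 1.1 Our results

We write MSO₁-R for the token jumping problem defined by an MSO₁ formula $\phi$ on a colored graph, and $k$ for the number of tokens. Section 2 contains the definitions. The *flip integrity* of a graph is the least $c$ such that some flip with at most $c$ parts has only components with at most $c$ vertices. We use the following hypothesis.

> **(H)** For some $\varepsilon>0$, some language in $\mathrm{DSPACE}(m)$ cannot be decided in time $O(2^{\varepsilon m})$.

It follows from the assumption, familiar from derandomization [14], that linear space requires circuits of size $2^{\Omega(m)}$. Our results are as follows.

1. For every hereditary class $\mathcal C$, MSO₁-R on $\mathcal C$ obeys three dichotomies.

   | The problem is | if $\mathcal C$ has bounded | and otherwise it is |
   |---|---|---|
   | FPT in $\lvert\phi\rvert$ | neighborhood diversity [11] | not FPT under (H) (Theorem 3.1) |
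   | in P for each fixed $\phi$ | flip integrity (Theorem 3.2) | PSPACE-complete for some $\phi$ (Theorem 5.2) |
   | FPT in $k+\lvert\phi\rvert$ | shrub-depth (Theorem 4.1) | W[1]-hard (Theorem 4.1) |

   - The last algorithm contains those of [11] for treedepth $+\,k$ and cluster deletion number $+\,k$.
   - Hypothesis (H) cannot be weakened: it is equivalent to the lower bound in Theorem 3.1.
   - The hardness results in the last two rows use non-uniform reductions, because $\mathcal C$ is arbitrary and need not be decidable.

2. For a fixed first-order $\phi$, MSO₁-R is PSPACE-complete on uncolored star forests and on uncolored cluster graphs (Theorem 5.1).
   - This lowers the depth in [11] from 3 to the optimal value 2.
   - It answers the question of [11] on modular-width negatively, and it also rules out twin cover.

3. Independent Set Reconfiguration and Dominating Set Reconfiguration are PSPACE-complete on graphs of constant treedepth (Theorems 6.1 and 7.1).
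   - This answers the other question of [11], for both token jumping and token sliding.

4. Under (H), the token sliding variant of MSO₁-R is not FPT even in vertex cover number $+\,|\phi|$ (Theorem 7.2).

### 1.2 Related work

Van der Zanden [25] strengthened Wrochna's theorem to planar subcubic graphs of constant bandwidth. Recently, Abbas et al. [1] proved that Independent Set Reconfiguration is NP-hard at treewidth four. These constructions contain long paths, so their treedepth is unbounded. On the positive side, that problem is FPT in modular-width [6] and in treedepth $+\,k$ [5, 11]. Later meta-theorems concern solution discovery [7] and minor-free classes [19]. To our knowledge, no classification of hereditary classes was known for MSO₁-R.

Our dichotomies rest on descriptions of unavoidable induced subgraphs by Lozin [17], by Balogh, Bollobás, and Weinreich [3, 4], and by Mählmann [18]. By [3, 4], the hereditary classes of bounded flip integrity are those whose speed is below the Bell numbers. The algorithm for shrub-depth applies a reduction rule of [11] to tree-models. The idea of pouring tokens between stars that represent numbers also comes from [11].

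## 2 Preliminaries

We write $n$ for the number of vertices of the input graph and $[t]=\{1,\dots,t\}$. A class is *hereditary* if it is closed under induced subgraphs. A *cluster graph* is a disjoint union of cliques. The *half-graph* $H_t$ has sides $\{a_1,\dots,a_t\}$ and $\{b_1,\dots,b_t\}$, with $a_ib_j$ an edge exactly when $i\le j$.

**Problem definitions.** A *colored graph* is a graph with a list of vertex subsets, its colors. MSO₁ formulas may use adjacency and colors, and may quantify over vertices and vertex sets. A set $X$ is *feasible* if $G\models\phi(X)$. A *jump* replaces $X$ by $X-u+v$, where $u\in X$ and $v\notin X$. It is a *slide* if $uv$ is an edge.

An instance of MSO₁-R consists of $\phi$, a colored graph $G$, and feasible sets $S,S'$ of size $k$. The question is whether jumps through feasible sets lead from $S$ to $S'$. The least number of jumps needed is $\operatorname{dist}(S,S')$. The problem is in PSPACE [11]. In MSO₁-R *on* $\mathcal C$, the underlying graph lies in $\mathcal C$ and the coloring is arbitrary. Colors that $\phi$ does not mention are ignored.

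**Graph parameters.** The *neighborhood diversity* is the number of twin classes. The *treedepth* is the least depth, counted in vertices, of a rooted forest on $V(G)$ in which every edge joins a vertex to an ancestor.

A *$c$-flip* is specified by a partition of $V(G)$ into at most $c$ parts and a *pattern*, which is a set of pairs of possibly equal parts. It complements adjacency between the parts of each pair.

A *$(d,m)$-tree-model* of $G$ is a rooted tree whose leaves are the vertices of $G$, all at distance $d$ from the root. Each leaf has one of $m$ labels, and the adjacency of two leaves depends only on their labels and their distance. A class has *bounded shrub-depth* if its graphs have $(d,m)$-tree-models for some fixed $d,m$ [10].

In the list neighborhood diversity, flip integrity, shrub-depth, clique-width, a bound on one parameter implies a bound on the next.

**Proposition 2.1 ([9, 22]).** *An MSO₁ sentence $\psi$ can be checked on colored graphs of clique-width $w$ in time $f(w,|\psi|)\,n^{O(1)}$, for a computable $f$.*

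Witnesses for leading existential set quantifiers can be found within such a bound, by fixing one vertex at a time with colors.

Two disjoint vertex sets have the *same type* if a color-preserving automorphism exchanges them and fixes all other vertices.

**Proposition 2.2.** *There is a computable function $\tau$ with the following properties. Consider $t$ disjoint $p$-vertex sets of the same type.*

1. *[15] If $t>\tau(p+|\psi|)$, deleting one of the sets does not change the truth of the MSO₁ sentence $\psi$.*
2. *[11, Lemma 4.4] If $t>\tau(p+k+|\phi|)$ and the sets avoid $S\cup S'$, deleting one of them does not change $\operatorname{dist}(S,S')$.*

**Encodings.** A class $\mathcal C$ *encodes* a class $\mathcal D$ if there are MSO₁ formulas $\delta(x)$ and $\eta(x,y)$ and a polynomial-time algorithm with the following property. Given $H\in\mathcal D$, the algorithm outputs a colored graph from $\mathcal C$ in which $\delta$ defines $V(H)$ and $\eta$ defines $E(H)$. The encoding is *non-uniform* if the algorithm receives polynomial-size advice depending only on $|V(H)|$.

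An encoding reduces MSO₁-R on $\mathcal D$ to MSO₁-R on $\mathcal C$. We copy the colors of $H$, require all vertices of $X$ to satisfy $\delta$, relativize $\phi$ to $\delta$, and replace adjacency by $\eta$. The feasible sets stay the same, and the new formula depends only on $\phi$. Encodings compose, and we use three simple ones.

- A color selects an induced subgraph.
- A $c$-flip can be undone with $2c$ colors: one for each part, and one for the union of the parts flipped with it.
- Half-graphs encode matchings and paths. Inclusion of neighborhoods orders the $a_i$, and $b_i$ is the neighbor of $a_i$ with the smallest neighborhood.

## 3 MSO₁-R beyond neighborhood diversity

This section shows that the algorithm of [11] for neighborhood diversity extends to no further hereditary class.

**Theorem 3.1.** *Assume (H), and let $\mathcal C$ be a hereditary class of unbounded neighborhood diversity. There is no constant $a$ such that, for each fixed $\phi$, MSO₁-R on $\mathcal C$ is solvable in time $O(n^a)$. In particular, the problem is not FPT in $|\phi|$.*

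The next theorem gives the corresponding upper bound. Applied to graphs of maximum degree 1, it also shows that (H) is necessary.

**Theorem 3.2.** *For fixed $c$ and $\phi$, MSO₁-R on graphs of flip integrity at most $c$ is solvable in polynomial time. If (H) fails, the exponent can be chosen independently of $c$ and $\phi$.*

### 3.1 Simulating counter machines

A *counter machine* has a finite state set $Q$ and counters $x_1,\dots,x_d$. Two states, $\mathsf{acc}$ and $\mathsf{rej}$, are halting. Every other state either adds $\pm1$ to one counter and passes to a given state, or branches on whether one counter is zero. Thus every non-halting configuration $\alpha\in Q\times\mathbb Z^d$ has a unique successor $\operatorname{succ}(\alpha)$. We assume that a machine clears its counters before it halts.

Fix $p\ge3$. A *dial* of period $p$ and range $N$ is a colored graph with a family of *legal* vertex sets. Each legal set $X$ has an integer value $\operatorname{val}(X)$, subject to three conditions.

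- **(D1)** Legality, the residue of $\operatorname{val}(X)$ modulo $p$, and the condition $\operatorname{val}(X)=0$ are expressed by first-order formulas independent of $N$.
- **(D2)** If $X,X'$ are legal, $|X\setminus X'|\le1$, and $|X'\setminus X|\le1$, then their values differ by at most 1.
- **(D3)** There are legal sets $X_0,\dots,X_N$ with $\operatorname{val}(X_t)=t$, each one jump from the next.

**Lemma 3.3.** *Fix a counter machine $M$ with $d$ counters and a family of dials. There is a first-order formula $\phi$ with the following property. Suppose that the run of $M$ from $\alpha_0$ halts and keeps all counters between $0$ and $N$. From $\alpha_0$, a dial of range $N$, and its sets $X_t$, one can construct in polynomial time an instance with formula $\phi$ that is a yes-instance exactly when $M$ accepts. Its graph consists of $d$ copies of the dial and a constant number of isolated vertices, and $k=d|X_0|+2$.*

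*Proof.* Let $P=Q\times\mathbb Z_p^d$. A configuration has a *trace* in $P$, obtained by reducing its counters modulo $p$. For each $a\in P$, add isolated vertices $\ell_a$ and $r_a$. Give each of these vertices, and each copy of the dial, its own color.

For $a\in P$ and $x\in\mathbb Z^d$, let $\langle a,x\rangle$ be the configuration with trace $a$ whose counter vector $y$ satisfies $\|y-x\|_\infty\le1$, if there is one. It is unique because $p\ge3$. The formula $\phi(X)$ states the following.

1. $X$ contains exactly one vertex $\ell_a$ and exactly one vertex $r_b$, and $X$ is legal on every dial. Let $x$ be the vector of dial values.
2. Both $\alpha=\langle a,x\rangle$ and $\beta=\langle b,x\rangle$ exist, $x$ is the counter vector of at least one of them, and $\beta\in\{\alpha,\operatorname{succ}(\alpha)\}$.

If $\beta$ follows from $\alpha$ by a test, then both have counter vector $x$. Hence condition 2 depends only on $a$, $b$, the residues of $x$, and which entries of $x$ vanish. By (D1), it is first-order.

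Represent a configuration with trace $a$ and counter vector $x$ by $\ell_a$, $r_a$, and the set $X_{x_j}$ on the $j$th dial. Let $S$ represent $\alpha_0$ and let $S'$ represent $(\mathsf{acc},0)$.

Suppose that $M$ accepts. To simulate a step from trace $a$ to trace $b$, move $r_a$ to $r_b$. If a counter changes, make the corresponding jump from (D3). Then move $\ell_a$ to $\ell_b$. All these sets are feasible.

Conversely, two feasible sets that differ by one jump have the same $\alpha$ or the same $\beta$. This is clear if the $\ell$-token or the $r$-token moves. Otherwise $a$ and $b$ stay fixed, and (D2) shows that the new value vector $x'$ satisfies $\|x'-x\|_\infty\le1$. The vector $x'$ has the residues of $a$ or of $b$. In the first case $\langle a,x\rangle=\langle a,x'\rangle$, since both have counter vector $x'$. The second case is the same with $b$.

The run from $\alpha$ ends in $(\mathsf{acc},0)$ if and only if the run from $\operatorname{succ}(\alpha)$ does. This property therefore propagates along a reconfiguration sequence from $S'$ back to $S$, and so $M$ accepts. ∎

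The last step is the standard use of determinism in undirected reachability, due to Lewis and Papadimitriou [16].

### 3.2 Counting on a matching

**Lemma 3.4.** *There are dials of period 8 and maximum degree 1 with $O(N)$ vertices.*

*Proof.* Take isolated vertices $c_0,c_1,c_2,c_3,z$, a set $R$ of $N$ further isolated vertices, and a set $U$ inducing $N$ disjoint edges. Distinguish all of these by colors. For a set $X$, let $h=|X\cap U|$, and let $\zeta\in\{0,1\}$ indicate whether $z\in X$.

We call $X$ legal if it contains exactly one $c_i$, at most one edge has exactly one end in $X$, and $(i,\zeta,h)$ appears in the following table for some integer $s$.

| value | $8s$ | $8s+1$ | $8s+2$ | $8s+3$ | $8s+4$ | $8s+5$ | $8s+6$ | $8s+7$ |
|---|---|---|---|---|---|---|---|---|
| $i$ | 0 | 0 | 1 | 1 | 2 | 2 | 3 | 3 |
| $\zeta$ | 1 | 0 | 0 | 1 | 1 | 0 | 0 | 1 |
| $h$ | $2s$ | $2s+1$ | $2s+1$ | $2s+1$ | $2s+1$ | $2s+2$ | $2s+2$ | $2s+2$ |

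The number $h$ is odd exactly when some edge has exactly one end in $X$. This gives (D1).

For (D2), suppose first that $i$ changes. Then $\zeta$ and $h$ do not, and each pair $(\zeta,h)$ occurs for just two consecutive values. Now suppose that $i$ stays fixed, and note that $h$ changes by at most 1. If $\zeta$ is unchanged or $i$ is odd, then the parity of $h$ is unchanged, and hence so is $h$. If $\zeta$ changes and $i$ is even, then $h$ changes too. It changes in the opposite direction, because at most one vertex is added and at most one is removed. In each case the table shows that the value changes by at most 1.

For (D3), start with $X_0=\{c_0,z\}\cup R$ and follow the table. Each jump moves the token among the $c_i$, refills $z$ from $R$, or moves the token on $z$ into $U$. In the last case it completes the half-occupied edge if there is one. ∎

**Proposition 3.5 (Lozin [17]).** *A hereditary class of unbounded neighborhood diversity contains a flip of $tK_2$ for all $t$, or a flip of $H_t$ for all $t$. The flips use the two sides of the bipartition as parts, with one fixed pattern.*

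*Proof of Theorem 3.1.* By Proposition 3.5, $\mathcal C$ encodes all graphs of maximum degree 1. Suppose that an exponent $a$ as in the statement exists. Let $L\in\mathrm{DSPACE}(m)$ and $\varepsilon>0$. Fix a halting one-tape Turing machine for $L$ that uses $m+O(1)$ cells and $g$ tape symbols.

For a constant $r$, cut the tape into $r$ blocks of length $m/r+O(1)$. Store each block as two stacks, and write each stack as a number in base $g+1$ with nonzero digits. Pushing and popping amount to multiplication and division, which a counter machine performs with one spare counter [20]. The finite control remembers the current block, and an empty stack signals that the head has reached its border.

We obtain a counter machine that depends only on $L$ and $r$. Its counters are bounded by $N=O((g+1)^{m/r})$, and their initial values are computable from the input in polynomial time.

Lemmas 3.3 and 3.4, followed by the encoding, give an equivalent instance on $\mathcal C$ whose formula depends only on $L$ and $r$. We can build and solve it in time $O(N^{a'})$, where $a'$ does not depend on $r$. For large $r$ this is $O(2^{\varepsilon m})$, contrary to (H). ∎

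### 3.3 Bounded flip integrity

*Proof of Theorem 3.2.* For a fixed pattern, it is MSO₁-expressible that a partition gives a flip whose components have at most $c$ vertices. By Proposition 2.1, we can find such a flip $G_0$. Add its parts and the target set $S'$ as colors.

A *piece* of a set $X$ is a colored component of $G_0$, with $X$ as one more color. There are only $D$ isomorphism types of pieces, for a constant $D$. The *census* of $X$ is the vector in $\{0,\dots,n\}^D$ that counts the pieces of each type.

Two sets with equal census are related by an automorphism of the colored graph $G_0$. It preserves the parts, so it is also an automorphism of $G$. Hence the census determines whether a set is feasible and which censuses are one jump away. Moreover, $S'$ is the only set with its census. A breadth-first search over feasible censuses, with one representative for each, therefore solves the problem. It visits at most $(n+1)^D$ nodes and tests feasibility by Proposition 2.1.

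For the second statement, observe that a jump replaces at most two pieces. Adjacency of censuses is thus given by finitely many replacement rules. By Proposition 2.2(1), feasibility depends only on the pattern and on the census with its entries truncated at a constant.

Consider the language of triples, consisting of a pattern and two censuses in binary, for which the censuses are connected. On inputs of length $m$, this is an undirected connectivity problem with $O(m)$-bit vertex names and adjacency decidable in linear space. By Reingold's theorem [23], the language is in $\mathrm{DSPACE}(m)$.

Our instance gives an input of length $O(\log n)$. If (H) fails, we can decide it in time $O(n)$ by taking $\varepsilon$ small enough. The exponent needed to find $G_0$ and the two censuses is an absolute constant. ∎

## 4 Fixed-parameter algorithm parameterized by the solution size and shrub-depth

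With $k$ in the parameter, the boundary moves to shrub-depth.

**Theorem 4.1.** *On every class of bounded shrub-depth, MSO₁-R is FPT in $k+|\phi|$, and a shortest sequence can be found within the same bound. On every hereditary class of unbounded shrub-depth, the problem is W[1]-hard in $k+|\phi|$ under non-uniform fpt-reductions.*

Classes of bounded treedepth or bounded cluster deletion number have bounded shrub-depth. The MSO₂ version for treedepth reduces to the MSO₁ version by subdividing edges [11]. So the theorem covers both algorithms of [11] that use $k$.

### 4.1 The algorithm

Suppose that $G$ has a $(d,m)$-tree-model. We prune it from the leaves upward, preserving $\operatorname{dist}(S,S')$, so that each node of height $h$ has at most $n_h$ leaves below it. Here $n_0=1$, and each $n_h$ is computable from $h$, $m$, $k$, and $|\phi|$.

Consider a node of height $h+1$ whose child subtrees have been pruned. At most $2k$ of them meet $S\cup S'$. The others fall into boundedly many isomorphism classes of rooted trees with labeled and colored leaves.

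Exchanging two isomorphic sibling subtrees preserves labels, colors, and distances. Their leaf sets therefore have the same type. By Proposition 2.2(2), we may delete subtrees until each class has boundedly many members. This defines $n_{h+1}$.

The pruned graph has at most $n_d$ vertices. Hence $\operatorname{dist}(S,S')$ is either infinite or less than $2^{n_d}$. As in [21], the existence of a sequence of length $\ell$ is an MSO₁ sentence once $S$ and $S'$ are colors. We check these sentences on $G$ for all $\ell<2^{n_d}$ by Proposition 2.1. The tree-model itself need not be computed.

### 4.2 Unbounded shrub-depth

Let $3P_t$ consist of three disjoint $t$-vertex paths. Its $j$th *layer* contains the $j$th vertex of each path.

**Proposition 4.2 (Mählmann [18]).** *A hereditary class of unbounded shrub-depth contains, for all $t$, a flip of $H_t$ with its sides as parts, or, for all $t$, a flip of $3P_t$ with its layers as parts.*

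Such a class non-uniformly encodes all paths, with the flipped graph as advice. Half-graphs were treated in Section 2. For $3P_t$ we undo the flip by reference vertices, in the spirit of [18]. Color the three paths $A$, $Z$, and $Z'$.

Call $z\in Z$ a *proxy* of $u\in A$ if $u$ and $z$ have the same neighbors in $Z'$. The vertex of $Z$ in the layer of $u$ is a proxy. For any proxy $z$, the layers of $u$ and $z$ are flipped with the same layers, because $Z'$ meets every layer. Thus distinct $u,v\in A$ are consecutive on their path exactly when one, but not both, of $uv$ and $zv$ is an edge. This defines the path on $A$.

It remains to prove W[1]-hardness on disjoint unions of paths, since these are induced subgraphs of paths. Color a path $v_0,\dots,v_{N+1}$ by the indices modulo 3, and mark $v_0$. Let the legal sets be the pairs $\{v_t,v_{t+1}\}$, with value $t$. This is a dial of period 3 with two tokens.

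Given $W\subseteq\{0,\dots,N\}$, one more color makes $\operatorname{val}(X)\in W$ expressible. The proof of Lemma 3.3 then applies unchanged to machines that may also test whether $x_j\in W$.

Take an instance $(H,\kappa)$ of Clique with $V(H)=\{0,\dots,\nu-1\}$, and let $W=\{u\nu+v: uv\in E(H)\}$. A counter machine depending only on $\kappa$ receives $\nu$ in a counter and runs through all tuples $(u_1,\dots,u_\kappa)$. For each tuple it tests whether $u_i\nu+u_j\in W$ for all $i<j$, computing the products by repeated addition. It needs $\kappa+O(1)$ counters, all bounded by $\nu^2$.

Lemma 3.3 gives an equivalent instance in which $\phi$ and $k$ depend only on $\kappa$. This proves Theorem 4.1. ∎

## 5 PSPACE-completeness on forests of depth 2

In *3-Move Subset Sum Reconfiguration*, we are given distinct positive integers $a_1,\dots,a_t$ and sets $I,I'\subseteq[t]$ with the same sum $T=\sum_{i\in I}a_i$. The question is whether $I$ can be transformed into $I'$ through sets of sum $T$, changing at most three indices per step. Each nontrivial step exchanges one number for two numbers with the same total, or conversely. Cardinal et al. [8] proved that this problem is PSPACE-complete even for unary input.

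**Theorem 5.1.** *For some fixed first-order $\phi$, MSO₁-R is PSPACE-complete on uncolored star forests. The same holds on uncolored cluster graphs.*

Both classes have modular-width at most 2, and cluster graphs have twin cover number 0. Depth 2 is optimal, since graphs of treedepth 1 have neighborhood diversity 1.

### 5.1 Construction

For each $i$, create a *box* $B_i$ of $13a_i$ vertices. It is either a clique or the leaf set of a star. In both cases, lying in the same box is first-order definable. The *defect* of $B_i$ under $X$ is $\min\{|B_i\cap X|,|B_i\setminus X|\}$. The formula $\phi(X)$ states that

1. $X$ lies in the union of the boxes;
2. at most three boxes have positive defect;
3. if some box has defect exactly 1, then all boxes have defect at most 4.

Let $S=\bigcup_{i\in I}B_i$ and $S'=\bigcup_{i\in I'}B_i$. We show that this is a yes-instance if and only if the subset sum instance is.

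### 5.2 The if direction

Since jumps are reversible, it suffices to replace a full box $B_1$ by full boxes $B_2$ and $B_3$, where $a_1=a_2+a_3$.

First move two tokens from $B_1$ to each of $B_2$ and $B_3$. Meanwhile all defects are at most 4. Next, move tokens from $B_1$ until $B_2$ and $B_3$ each have exactly two free vertices. Meanwhile all three defects are at least 2. Finally, move the four tokens left in $B_1$, during which all defects are again at most 4.

### 5.3 The only-if direction

Call a feasible set *settled* if all defects are at most 4. For a settled set $X$, let $I(X)$ index the boxes with at most four free vertices. Every other box has at most four tokens. By condition 2, $|X|=13T$ differs from $13\sum_{i\in I(X)}a_i$ by at most 12. Hence $I(X)$ has sum $T$. A jump between settled sets does not change $I(X)$.

Now consider a maximal stretch of unsettled sets in a sequence from $S$ to $S'$. By condition 3, no box has defect 1 during the stretch. A jump changes each defect by at most 1, so the family of boxes with positive defect is constant there. It has at most three members.

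Every other box is full throughout the stretch or empty throughout it. Consequently, the settled sets just before and just after the stretch have index sets that differ in at most three places. The settled sets thus give a valid sequence from $I$ to $I'$, which proves Theorem 5.1. ∎

### 5.4 A by-product: Unbounded flip integrity

**Theorem 5.2.** *Let $\mathcal C$ be a hereditary class of unbounded flip integrity. For some fixed $\phi$, MSO₁-R on $\mathcal C$ is PSPACE-complete under non-uniform polynomial-time reductions.*

*Proof.* By Balogh, Bollobás, and Weinreich [3, 4] (see also [2, Sections 2 and 3]), every hereditary class satisfies one of the following.

1. It contains all cluster graphs or all their complements.
2. For a fixed pattern on centers and leaves, it contains the flips of all star forests.
3. For a fixed pattern on the two sides, it contains the flips of all half-graphs.
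4. For some $c$, each of its graphs has a $c$-flip of maximum degree at most $c$.

Cases 1–3 comprise the thirteen minimal classes of infinite distinguishing number. Case 4 is [3, Lemma 27], after the boundedly many exceptional vertices of that lemma are isolated by refining the flip.

In case 4, the flips have arbitrarily large components, since the flip integrity is unbounded. Their degree is bounded, so they contain arbitrarily long induced paths. By heredity, $\mathcal C$ contains a $c$-flip of every path, which we take as advice. Thus $\mathcal C$ encodes paths in cases 3 and 4.

Paths encode cluster graphs: lay out the cliques as intervals, separate them by vertices outside $\delta$, and let $\eta$ express connectivity within $\delta$. Star forests encode cluster graphs through the relation of having a common neighbor. In all four cases, Theorem 5.1 applies. ∎

## 6 Independent sets and dominating sets on graphs of constant treedepth

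We now replace the tailor-made formula by the two standard ones.

**Theorem 6.1.** *Under token jumping, Independent Set Reconfiguration is PSPACE-complete on graphs of treedepth at most 1800, and Dominating Set Reconfiguration on graphs of treedepth at most 1802.*

Independence can only forbid combinations of vertices. To count, however, we must force *exactly one* of many identical gadgets to change. We achieve this through the number of spare tokens, which we call energy. A gadget first has to borrow energy, so at most one can start. Later it supplies energy that a controller needs, so at least one must have started.

### 6.1 Construction

Fix a unary instance $(a_1,\dots,a_t,I,I')$ of 3-Move Subset Sum Reconfiguration. We first build a system of *agents*. There is one controller, one box for each $i\in[t]$, and $a_i$ cells belonging to box $i$. The states of each agent form a path, and each state $s$ has an energy $\omega(s)$.

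| agent | states, in path order | energies |
|---|---|---|
| controller | $q_0,q_1,q_2,q_3,q_4,q_5$ | $3,7,7,-1,7,7$ |
| box | $E,E',O,F',F$ | $0,-1,-1,-1,0$ |
| cell | $e,e',m,f',f$ | $0,-4,4,-4,0$ |

A *position* of an agent is a state or an edge of its path. Some positions impose requirements on other agents. A position *conflicts* with each state that such a requirement excludes, and conflicts between two states are symmetric.

- **(C1)** The box states $E,E'$ require all cells of that box to be in $e$. The states $F,F'$ require them to be in $f$.
- **(C2)** The box state $O$ requires the controller not to be in $q_0$. The box edges $EE'$ and $FF'$ require it to be in $q_0$.
- **(C3)** The cell states $f'$, $m$, and $e'$ require the controller to be in $\{q_1,q_2\}$, $\{q_2,q_3,q_4\}$, and $\{q_4,q_5\}$, respectively.
- **(C4)** The cell edges $ff'$ and $ee'$ require the controller to be in $q_1$ and $q_5$, respectively.

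A *configuration* $\gamma$ assigns a state to every agent. It is *valid* if no two of its states conflict and its total energy $\omega(\gamma)$ is nonnegative. A *step* leads from one valid configuration to another by moving one agent along an edge. That edge must conflict with no current state of another agent.

For $J\subseteq[t]$, let $\gamma_J$ have the controller in $q_0$, the boxes of $J$ in $F$ with their cells in $f$, and the other boxes in $E$ with their cells in $e$.

**Lemma 6.2.** *Every configuration reachable from $\gamma_I$ has energy at most 11. Moreover, $\gamma_{I'}$ is reachable from $\gamma_I$ if and only if the subset sum instance is a yes-instance.*

*Proof.* Call a box *selected* if it is in $E'$, $O$, or $F'$. Call a cell *active* if it is in $e'$, $m$, or $f'$.

A box becomes selected only at $q_0$, where (C3) allows no active cell. The energy there is 3 minus the number of selected boxes. So at most three boxes are ever selected.

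A cell becomes active only at $q_1$ or $q_5$, where no cell is in $m$. The energy there is at most 7 minus four times the number of active cells. So at most one cell is ever active, and the energy never exceeds 11. At $q_3$, some cell must be in $m$, since otherwise the energy is negative.

*The only-if direction.* Let $\xi=1$ if some cell is in $m$ or the controller is in $\{q_4,q_5\}$, and let $\xi=0$ otherwise. Define the *load* as $\xi$ plus the number of cells in $\{f,f'\}$.

Only steps along $q_3q_4$, $me'$, and $f'm$ could change the load. A step along $q_3q_4$ has a cell in $m$, and a step along $me'$ takes place at $q_4$. In both cases $\xi$ stays 1. A step from $f'$ to $m$ takes place at $q_2$ with no other active cell. It lowers the number of cells in $\{f,f'\}$ by one and raises $\xi$ by one. The load is therefore always $T$.

For a configuration $\gamma$ with the controller in $q_0$, let $I(\gamma)$ be the set of boxes in $F$ or $F'$. No box is in $O$, so (C1) shows that the load is the sum of $I(\gamma)$. A step between two such configurations preserves $I(\gamma)$. While the controller is away from $q_0$, the set of selected boxes is fixed and the other boxes cannot move. Hence $I(\gamma)$ changes in at most three indices between successive visits to $q_0$. This gives a valid sequence from $I$ to $I'$.

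*The if direction.* To simulate one subset sum step, select the three boxes involved, move the controller to $q_1$, and move those boxes to $O$. Pick a cell in state $f$ from a box that is to be emptied. Move this cell and the controller through
$$(f,q_1),\ (f',q_1),\ (f',q_2),\ (m,q_2),\ (m,q_3),\ (m,q_4),\ (e',q_4),\ (e',q_5),\ (e,q_5).$$
The total energies are $4,0,0,8,0,8,0,0,4$. Then traverse the same list backward with a cell in state $e$ from a box that is to be filled.

Since the sums agree, repeating this empties and fills the boxes exactly. Finally, move the three boxes to $E'$ or $F'$ as appropriate, return the controller to $q_0$, and unselect them. ∎

### 6.2 From agents to independent sets

Give each edge the energy $\omega(ss')=\min\{\omega(s),\omega(s')\}$. The graph $G$ consists of independent *blocks*:

- a block $X_s$ of 40 vertices for every state $s$ of every agent;
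- a block $Y_\pi$ of $33+\omega(\pi)$ vertices for every position $\pi$ of every agent.

All blocks have between 29 and 40 vertices. We say that $\pi$ *contains* $s$ if $\pi=s$ or $s$ is an end of $\pi$. The following pairs of blocks are completely joined:

- two $X$-blocks of the same agent, and two $Y$-blocks of the same agent;
- $X_s$ and $Y_\pi$ of the same agent, if $\pi$ does not contain $s$;
- $X_s$ and $X_{s'}$, if the states $s$ and $s'$ conflict;
- $Y_\pi$ and $X_s$, if $\pi$ is an edge that conflicts with $s$.

Conflicts occur only between the controller and another agent, or between a box and its own cells. Arrange the vertices of each agent in a path. Hang the box paths below the controller path, and each cell path below the path of its box. This shows that $G$ has treedepth at most $40(17+14+14)=1800$.

Let $\nu$ be the number of agents, and put $K=73\nu-40$. A valid configuration $\gamma$ gives an independent set
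$$A(\gamma)=\bigcup_v\bigl(X_{\gamma(v)}\cup Y_{\gamma(v)}\bigr)$$
of size $73\nu+\omega(\gamma)$. A *$K$-sequence* is a sequence of independent sets of size at least $K$ in which each step adds or removes one vertex.

**Lemma 6.3.** *There is a $K$-sequence from $A(\gamma_I)$ to $A(\gamma_{I'})$ if and only if $\gamma_{I'}$ is reachable from $\gamma_I$.*

*Proof. The if direction.* Consider a step from $\gamma$ to $\gamma'$ along $\pi=ss'$. Replace $Y_s$ by $Y_\pi$, then $X_s$ by $X_{s'}$, and then $Y_\pi$ by $Y_{s'}$. Each time, remove the old block before adding the new one.

All sets are independent. Before and after each replacement, the size is at least $73\nu+\min\{\omega(\gamma),\omega(\gamma')\}\ge73\nu$. Since blocks have at most 40 vertices, the size never falls below $K$.

*The only-if direction.* Each agent has two *slots*: the union of its $X$-blocks and the union of its $Y$-blocks. An independent set meets at most one block of each slot. A slot is *vacant* if the set does not meet it.

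Along a $K$-sequence, let $\gamma(v)$ be the state of agent $v$ whose $X$-block was met most recently. We prove two invariants by induction.

- **(a)** The configuration $\gamma$ is reachable from $\gamma_I$.
- **(b)** If the current set meets a block $Y_\pi$ of $v$, then $\pi$ contains $\gamma(v)$.

They imply that at most one slot is vacant. Indeed, by (b), the two slots of $v$ hold at most $40$ and $33+\omega(\gamma(v))$ tokens. Each of these bounds is at least 29. By (a) and Lemma 6.2, all the bounds sum to at most $73\nu+11$. Two vacant slots would leave at most $73\nu+11-58<K$ tokens.

Removing a vertex preserves (a) and (b), and so does adding a vertex to a slot that is not vacant. If a vertex enters the vacant $Y$-slot of $v$, then the $X$-slot of $v$ is not vacant, and independence gives (b).

It remains to consider a vertex of $X_{s'}$ entering the vacant $X$-slot of $v$, where $s'\ne s=\gamma(v)$. No other slot is vacant. For each agent $u$, let $Y_{\pi_u}$ be the $Y$-block that the set meets. The position $\pi_v$ contains $s$ by (b), and it contains $s'$ by independence. Hence $\pi_v$ is the edge $ss'$.

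Independence also shows that neither $\pi_v$ nor $s'$ conflicts with $\gamma(u)$ for any $u\ne v$. Let $\gamma'$ be $\gamma$ with $v$ moved to $s'$. Each $\pi_u$ contains $\gamma'(u)$. Counting the tokens just before the addition, we get
$$K\le 40(\nu-1)+\sum_u\bigl(33+\omega(\pi_u)\bigr)\le K+\omega(\gamma').$$
Thus $\omega(\gamma')\ge0$, and passing from $\gamma$ to $\gamma'$ is a step. Both invariants are preserved.

At the end of the sequence $\gamma=\gamma_{I'}$, so (a) proves the claim. ∎

**Proposition 6.4 (Kamiński, Medvedev, and Milanič [13]).** *In any graph and for any $K$, two independent sets of size $K+1$ are connected by jumps if and only if they are connected by a $K$-sequence.*

*Proof of Theorem 6.1.* Both problems are in PSPACE. Choose subsets $A\subseteq A(\gamma_I)$ and $A'\subseteq A(\gamma_{I'})$ of size $K+1$. They are connected to these supersets by $K$-sequences. Lemmas 6.2 and 6.3 and Proposition 6.4 now prove the statement for independent sets.

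For dominating sets, we adapt the usual reduction from vertex covers (cf. [12]). Form $G^+$ by adding, for each edge $uv$, a vertex adjacent to $u$ and $v$. Also add one vertex $h$ adjacent to all of $V(G)$. The treedepth grows by at most 2. The initial and target sets are $V(G)\setminus A$ and $V(G)\setminus A'$.

Since $G$ has no isolated vertices, every vertex cover of $G$ dominates $G^+$. Taking complements therefore turns a jump sequence of independent sets into one of dominating sets.

Conversely, map a dominating set of $G^+$ into $V(G)$ by dropping $h$ and replacing each edge vertex by a fixed end of its edge. The image is a vertex cover of size at most $|V(G)|-K-1$. For two sets one jump apart, the union of their images has size at most $|V(G)|-K$. Passing through these unions and taking complements gives a $K$-sequence from $A$ to $A'$. ∎

## 7 Remarks on the token sliding setting

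The hardness for treedepth carries over to slides.

**Theorem 7.1.** *Under token sliding, Independent Set Reconfiguration and Dominating Set Reconfiguration are PSPACE-complete on graphs of constant treedepth.*

*Proof.* For dominating sets, use $G^+$ again. Consider a jump from a vertex cover $C$ to a vertex cover $C-u+v$. If $uv$ is an edge, the jump is a slide. Otherwise $C-u$ is still a vertex cover, and the token can slide through $h$. The converse direction was proved for arbitrary jumps.

For independent sets, form $G_2$ by replacing every vertex of $G$ with two nonadjacent twins. A $K$-sequence in $G$ lifts to a $2K$-sequence in $G_2$. A $(2K-1)$-sequence in $G_2$ projects to a $K$-sequence in $G$, once repetitions are omitted. Choose subsets $B,B'$ of size $2K+1$ of the doubled sets $A(\gamma_I),A(\gamma_{I'})$.

Form $G_3$ from $G_2$ by giving every vertex $v$ an adjacent twin $v'$, and then adding a vertex $h$ adjacent to all the $v'$. Its treedepth is at most $4\cdot1800+1$.

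For a yes-instance, Proposition 6.4 gives a jump sequence from $B$ to $B'$ in $G_2$. A jump from $u$ to $v$ is realized in $G_3$ by sliding along $u,u',h,v',v$.

Conversely, project a sliding sequence in $G_3$ by dropping $h$ and identifying each $v'$ with $v$. We get independent sets of $G_2$ of size at least $2K$. Consecutive sets differ by at most one removal and one addition. Performing removals first gives a $(2K-1)$-sequence, and Lemmas 6.2 and 6.3 apply. ∎

Gima et al. observed that their proof for neighborhood diversity breaks down under token sliding. In fact the statement itself fails.

**Theorem 7.2.** *The token sliding variant of MSO₁-R is in XP when parameterized by vertex cover number $+\,|\phi|$. Under (H), it is not FPT.*

*Proof.* The census search of Theorem 3.2 works equally for slides, because automorphisms preserve edges.

For the lower bound, turn the vertices $\ell_a$ in Lemma 3.3 into a clique, and likewise the vertices $r_a$. The proof of that lemma then works for slides, provided that (D3) uses slides. Condition (D2) is needed only for single slides.

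Take a triangle $c_0c_1c_2$, an edge $uv$, a set $R$ of $N$ leaves at $u$, and a set $U$ of $N$ leaves at $v$, all distinguished by colors. A legal set contains exactly one $c_i$ and matches a column of this table.

| value | $6s$ | $6s+1$ | $6s+2$ | $6s+3$ | $6s+4$ | $6s+5$ |
|---|---|---|---|---|---|---|
| $i$ | 0 | 0 | 1 | 1 | 2 | 2 |
| $X\cap\{u,v\}$ | $\emptyset$ | $\{u\}$ | $\{u\}$ | $\{v\}$ | $\{v\}$ | $\emptyset$ |
| $\lvert X\cap U\rvert$ | $s$ | $s$ | $s$ | $s$ | $s$ | $s+1$ |

A slide in the triangle preserves the last two rows, so it joins consecutive values. For fixed $i=0,1,2$, the only slides between legal sets run between $R$ and $u$, between $u$ and $v$, and between $v$ and $U$, respectively. These also join consecutive values.

With $X_0=\{c_0\}\cup R$, this is a dial of period 6 that has a vertex cover of size 5. The vertex cover number of the whole instance thus depends only on the counter machine. The proof of Theorem 3.1 now applies without the encoding step. ∎

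## 8 Conclusion

On hereditary classes, the three natural forms of a meta-theorem for MSO₁-R end at neighborhood diversity, flip integrity, and shrub-depth. Treedepth alone does not make even independent set or dominating set reconfiguration tractable, unless P = PSPACE.

We have not optimized the constants in Section 6, and the least treedepth at which these two problems become hard remains open. Our dichotomies also use the colors that the problem definition allows. For uncolored graphs, Theorem 5.1 and all the algorithms remain valid, but the exact boundaries may be different.
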